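\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ec}{\mathcal E}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Symmetric edge polytopes of suspensions and odd theta graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ac_{\widehat G}$ be the symmetric edge polytope of the suspension of a graph $G$. For cactus graphs, Ohsugi and Tsuchiya expressed its $h^*$-polynomial through matching generating polynomials and proved that it is real-rooted. We extend their formula to all graphs. We prove real-rootedness for all outerplanar graphs, and more generally for all series-parallel graphs in which no two vertices are joined by three internally disjoint odd paths of length at least three. Real-rootedness fails in general, and among series-parallel graphs these configurations are exactly the obstructions, up to taking subgraphs and attaching leaves. Finally, we show that the $h^*$-polynomial is ultra log-concave for every bipartite graph, and that for every graph the $\gamma$-polynomial is the $f$-polynomial of a balanced complex, though not always of a flag complex.
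\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. The \emph{symmetric edge polytope} $\Ac_G$ of a graph $G$ is the convex hull of the vectors $\pm(\mathbf e_u-\mathbf e_v)$, where $uv$ runs over the edges of $G$ \cite{MHNOH}. Since it is reflexive, its $h^*$-polynomial is palindromic and is encoded by a $\gamma$-polynomial. Higashitani, Jochemko and Micha{\l}ek \cite{HJM} proved that the $h^*$-polynomial is real-rooted for complete bipartite graphs. For arbitrary graphs even $\gamma$-positivity fails, as Ferroni \cite{Fe} recently showed.

Suspensions behave better. The \emph{suspension} $\widehat G$ is obtained from $G$ by adding a vertex adjacent to all others, and we write $\gamma_G(x)$ for the $\gamma$-polynomial of $h^*(\Ac_{\widehat G},x)$. Ohsugi and Tsuchiya \cite{OT2} proved that $\gamma_G$ always has nonnegative coefficients. In \cite{OT3} they went further for \emph{cactus graphs}, those in which no edge lies on two cycles. They gave a formula for $\gamma_G$, valid whenever no edge lies on two even cycles, and they proved that $h^*(\Ac_{\widehat G},x)$ is real-rooted for every cactus graph. They also showed that $\gamma_G$ is the $f$-polynomial of a flag complex if $G$ has no even cycle. We study each of these three statements for arbitrary graphs.

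An ordered pair $(A,B)$ of disjoint vertex sets is \emph{matchable} if some matching of $G$ joins $A$ bijectively to $B$. Let $\Mc(G)$ be the set of matchable pairs, including $(\emptyset,\emptyset)$. A connected bipartite graph with at least one edge is \emph{elementary} if each of its edges lies in a perfect matching. Let $\Ec(G)$ be the set of nonempty subgraphs $R$ of $G$ whose components are elementary and have at least four vertices. We write $c(R)$ for the number of components of $R$, and $G-R$ for $G$ with the vertices of $R$ deleted. The matching generating polynomial is $g(G,x)=\sum_M x^{|M|}$, summed over the matchings of $G$.

\begin{theorem}\label{thm:formula}
For every graph $G$ with $n$ vertices,
\[
\gamma_G(x)=\sum_{(A,B)\in\Mc(G)}x^{|A|}
=g(G,2x)+\sum_{R\in\Ec(G)}(-1)^{|E(R)|}(-2)^{c(R)}g(G-R,2x)\,x^{|V(R)|/2}.
\]
The normalized volume of $\Ac_{\widehat G}$ is $2^n\gamma_G(1/4)$.
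\end{theorem}

For a cactus graph, $\Ec(G)$ consists of the disjoint unions of even cycles, and we recover \cite[Theorem 1.1]{OT3}.

Our main results concern real-rootedness. An \emph{odd theta} is a union of three internally disjoint paths with the same two ends, each of odd length at least three. We say that $G$ \emph{contains} an odd theta if it has one as a subgraph, not necessarily induced.

\begin{theorem}\label{thm:real}
Suppose that each block of $G$ satisfies one of the following conditions:
\begin{enumerate}[\rm(i)]
\item it has no $K_4$ minor and contains no odd theta;
\item it is a complete graph;
\item it is bipartite, and all vertices on one side have degree at most two in it.
\end{enumerate}
Then $h^*(\Ac_{\widehat G},x)$ is real-rooted. In particular, this holds for every outerplanar graph, for every graph with no $K_{2,3}$ minor, and for the graph obtained from an arbitrary graph by subdividing each edge once.
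\end{theorem}

Cactus graphs are the case in which every block is an edge or a cycle. One would like to remove the hypothesis altogether. This is impossible, and neither half of (i) can be dropped. Let $\Theta_m$ be the union of $m$ internally disjoint paths of length three with the same two ends.

\begin{theorem}\label{thm:nonreal}
\leavevmode
\begin{enumerate}[\rm(1)]
\item For the $10$-vertex graph $G=\Theta_4$, the polynomial $h^*(\Ac_{\widehat G},x)$ is not real-rooted.
\item Let $G$ have no $K_4$ minor. Then $G$ contains no odd theta if and only if $h^*(\Ac_{\widehat H},x)$ is real-rooted for every graph $H$ obtained from a subgraph of $G$ by attaching leaves.
\item There are bipartite graphs $G$ containing no odd theta for which $h^*(\Ac_{\widehat G},x)$ is not real-rooted.
\end{enumerate}
\end{theorem}

An odd theta with leaves attached has only three cycles, so it has no $K_{2,4}$ minor. Hence real-rootedness holds for all graphs with no $K_{2,t}$ minor if and only if $t\le3$.

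The counterexamples in Theorem \ref{thm:nonreal} are bipartite. For such graphs the main numerical consequence of real-rootedness survives.

\begin{theorem}\label{thm:ulc}
Let $G$ be a bipartite graph with $n$ vertices and sides $X$ and $Y$, where $|X|\le|Y|$. Then $\gamma_G(x)$ is ultra log-concave of order $|X|$, and $h^*(\Ac_{\widehat G},x)$ is ultra log-concave of order $n$.
\end{theorem}

We do not know whether log-concavity holds for all non-bipartite graphs. Our last result needs no hypothesis. Nevo and Petersen \cite{NP} conjectured that the $\gamma$-polynomial of a flag sphere is the $f$-polynomial of a balanced complex, and asked whether a flag complex can be used.

\begin{theorem}\label{thm:NP}
For every graph $G$, the polynomial $\gamma_G(x)$ is the $f$-polynomial of a balanced simplicial complex. If $G=\Theta_m$ and $m$ is sufficiently large, it is not the $f$-polynomial of any flag complex.
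\end{theorem}

Thus the conjecture of Nevo and Petersen holds for every flag unimodular triangulation of $\partial\Ac_{\widehat G}$. We do not claim that such a triangulation exists for $G=\Theta_m$.

Matchable pairs also occur in recent work on preorder polytopes by Zhong \cite{Zh} and Thawinrak \cite{Th}. The polynomials studied there include the count of matchable pairs $(S,T)$ in a bipartite graph with $S$ on a prescribed side. This one-sided polynomial is ultra log-concave \cite{RU,Th}, and Patel showed that it is not real-rooted for $\Theta_3$ (see \cite[Section 2]{Zh}). In $\gamma_G$ every vertex may lie in either set of the pair, so these results do not apply directly.

Section 2 collects the background. Theorem \ref{thm:formula} is proved in Section 3, and Theorems \ref{thm:real}, \ref{thm:nonreal}, \ref{thm:ulc} and \ref{thm:NP} are proved in Sections 4, 5, 6 and 7, respectively.

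\section{Ehrhart theory and $\gamma$-polynomials}

For a lattice polytope $\mathcal P$ of dimension $d$, the $h^*$-polynomial is defined by
\[
1+\sum_{k\ge1}\#\{\text{lattice points of }k\mathcal P\}\,x^k=\frac{h^*(\mathcal P,x)}{(1-x)^{d+1}},
\]
and $h^*(\mathcal P,1)$ is the normalized volume. If $G$ has $n$ vertices, then $\Ac_{\widehat G}$ has dimension $n$, and $\gamma_G$ is determined by
\begin{equation}\label{eq:gamma}
h^*(\Ac_{\widehat G},x)=(1+x)^n\,\gamma_G\!\left(\frac{x}{(1+x)^2}\right).
\end{equation}
Since $\gamma_G$ has nonnegative coefficients, $h^*(\Ac_{\widehat G},x)$ is real-rooted if and only if $\gamma_G$ is (see \cite{Gal}).

A polynomial $\sum_{k=0}^d a_kx^k$ with nonnegative coefficients is \emph{ultra log-concave of order $d$} if the sequence $a_k/\binom dk$ is log-concave and has no internal zeros. It then has the same property for every larger order.

For $S\subseteq V(G)$, let $G_S$ be the spanning subgraph formed by the edges with exactly one end in $S$. For a graph $H$, let $M(H,k)$ be the family of vertex sets of its matchings with $k$ edges. Our starting point is the following combination of \cite[Theorem 5.3]{OT2} and \cite[Proposition 3.4]{OT1}.

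\begin{proposition}\label{prop:OT}
For every graph $G$ with $n$ vertices,
\[
\gamma_G(x)=2^{-n}\sum_{S\subseteq V(G)}\ \sum_{k\ge0}|M(G_S,k)|\,(4x)^k .
\]
\end{proposition}

We call a polynomial in several variables \emph{stable} if it does not vanish when all variables have positive real part. We use two standard facts, for which see \cite{COSW}.
\begin{itemize}
\item (Grace--Walsh--Szeg\H{o}) A symmetric multiaffine polynomial $f$ is stable if $f(z,\dots,z)$ is stable.
\item (Lieb--Sokal) If $f$ and $h$ are stable, then $h(\partial)f$ is stable or zero.
\end{itemize}
We also use Hurwitz's theorem on the zeros of locally uniform limits of holomorphic functions.

\section{A formula for $\gamma_G(x)$ for an arbitrary graph $G$}

Attach a variable $z_v$ to each vertex and put
\[
F_G=\sum_{(A,B)\in\Mc(G)}\ \prod_{v\notin A\cup B}z_v .
\]
The next lemma rests on the description of the faces of the Birkhoff polytope by Billera and Sarangarajan \cite{BS}. Beniamini and Nisan \cite{BN} used it in the same way to expand the indicator of having a perfect matching.

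\begin{lemma}\label{lem:expand}
We have
\[
F_G=\sum_R(-1)^{|E(R)|}(-2)^{c(R)}\prod_{v\notin V(R)}z_v,
\]
where $R$ runs over the subgraphs of $G$, including the empty one, all of whose components are elementary.
\end{lemma}

\begin{proof}
Fix disjoint sets $A$ and $B$, not both empty. Consider the polytope of nonnegative weightings of the edges between $A$ and $B$ that have sum $1$ at each vertex of $A\cup B$. Its vertices are the perfect matchings between $A$ and $B$, so it is nonempty exactly when $(A,B)$ is matchable.

A nonempty face is determined by the set of edges that are not identically zero on it. So the nonempty faces correspond to the subgraphs $R$ with vertex set $A\cup B$, with all edges between $A$ and $B$, and with elementary components. The incidence matrix of $R$ has rank $|V(R)|-c(R)$, so the face has dimension $|E(R)|-|V(R)|+c(R)$. Since $|V(R)|$ is even, Euler's relation shows that $\sum_R(-1)^{|E(R)|+c(R)}$ is $1$ if $(A,B)$ is matchable and $0$ otherwise. Finally, each $R$ occurs for exactly $2^{c(R)}$ pairs $(A,B)$.
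\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
A set $U$ lies in $M(G_S,k)$ if and only if $|U|=2k$ and $(U\cap S,U\setminus S)$ is matchable. A matchable pair with $|A|=k$ arises in this way from $2^{n-2k}$ sets $S$. Proposition \ref{prop:OT} therefore gives the first equality, that is,
\begin{equation}\label{eq:diag}
F_G(z,\dots,z)=z^n\gamma_G(z^{-2}).
\end{equation}
In Lemma \ref{lem:expand}, a component consisting of one edge contributes the factor $2$. Summing over these components first gives the second equality. The volume follows from \eqref{eq:gamma}.
\end{proof}

\section{Real-rootedness of $h^*(\Ac_{\widehat G},x)$}

Every $x\notin(-\infty,0]$ equals $z^{-2}$ for some $z$ with $\re z>0$. By \eqref{eq:diag}, it is therefore enough to prove that $F_G$ is stable. This is the route that Heilmann and Lieb \cite{HL} took for matching polynomials. We first reduce to blocks.

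\begin{lemma}\label{lem:cut}
Let $G=G_1\cup G_2$, where $G_1$ and $G_2$ share only the vertex $v$, and write $F_{G_j}=z_vN_j+M_j$ with $N_j,M_j$ free of $z_v$. Then
\[
F_G=z_vN_1N_2+M_1N_2+N_1M_2 .
\]
If $F_{G_1}$ and $F_{G_2}$ are stable, then so is $F_G$.
\end{lemma}

\begin{proof}
If a matchable pair uses $v$, then the parity of the number of vertices it uses in $G_1-v$ decides on which side $v$ is matched. This gives the formula.

Suppose that $F_{G_j}$ is stable. The nonzero polynomial $N_j=\lim_{z_v\to+\infty}F_{G_j}/z_v$ is stable by Hurwitz's theorem. When the variables have positive real part we have $\re(M_j/N_j)\ge0$, since otherwise $z_v=-M_j/N_j$ would give a zero. Hence $F_G=N_1N_2(z_v+M_1/N_1+M_2/N_2)\ne0$.
\end{proof}

Now let $H$ be a graph with two distinct \emph{terminals} $s$ and $t$, and call its other vertices \emph{inner}. Define rational functions $N,P,Q,\delta$ of the inner variables by
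\begin{equation}\label{eq:two}
F_H=N\bigl((z_s+P)(z_t+Q)+\delta\bigr).
\end{equation}
These four functions do not determine what happens when graphs are glued along their terminals, so we add two more.

An \emph{inner pair} is a pair $\pi=(A,B)$ of disjoint sets of inner vertices. Its \emph{weight} is the product of the $z_v$ over the inner vertices outside $A\cup B$, and its \emph{balance} is $|A|-|B|$. An \emph{option} is a rule for adding some of the terminals to $A$ or $B$. For example, $s_At_B$ adds $s$ to $A$ and $t$ to $B$, and $\emptyset$ adds nothing. We say that $\pi$ \emph{accepts} an option if the enlarged pair is matchable in $H$. Thus $N$, $NP$, $NQ$ and $N(PQ+\delta)$ are the total weights of the inner pairs accepting an option, summed over the options that add no terminal, only $s$, only $t$, and both terminals, respectively. Define $e$ and $o$ by
\begin{align*}
Ne&=\text{total weight of the inner pairs accepting both $s_A$ and $t_A$},\\
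No&=\text{total weight of the inner pairs accepting both $\emptyset$ and $s_At_B$}.
\end{align*}
Exchanging the letters $A$ and $B$ does not change these totals.

In both definitions, the symmetric difference of the two matchings contains an $s$--$t$ path that alternates between $A$ and $B$. Hence \emph{$e=0$ unless $H$ has an even $s$--$t$ path, and $o=0$ unless $H$ has an odd one}. For the single edge $st$ we have
\[
N=1,\qquad P=Q=e=0,\qquad \delta=2,\qquad o=1 .
\]

\begin{lemma}\label{lem:rules}
Let $H=H_1\cup H_2$, with $H_1$ and $H_2$ edge-disjoint.
\begin{enumerate}[\rm(a)]
\item {\rm(Parallel composition.)} Suppose that $H_1$ and $H_2$ have terminals $s,t$ and share no other vertex. Then
\begin{gather*}
N=N_1N_2,\qquad P=P_1+P_2,\qquad Q=Q_1+Q_2,\\
\delta=\delta_1+\delta_2-2e_1e_2-2o_1o_2,\qquad e=e_1+e_2,\qquad o=o_1+o_2-o_1o_2 .
\end{gather*}
\item {\rm(Series composition.)} Suppose that $H_1$ has terminals $s,v$, that $H_2$ has terminals $v,t$, and that they share only $v$. With $Z=z_v+Q_1+P_2$,
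\begin{gather*}
N=N_1N_2Z,\qquad P=P_1+\frac{\delta_1}Z,\qquad Q=Q_2+\frac{\delta_2}Z,\\
\delta=-\frac{\delta_1\delta_2}{Z^2},\qquad e=\frac{e_1e_2+o_1o_2}Z,\qquad o=\frac{e_1o_2+o_1e_2}Z .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_j$ be the part of an inner pair $\pi$ on the inner vertices of $H_j$.

(a) The pair $\pi$ accepts an option if and only if the added terminals can be divided between $H_1$ and $H_2$ so that each $\pi_j$ accepts its share. The balances of $\pi_1$ and $\pi_2$ determine the division, with two exceptions. For $s_At_A$ and $s_Bt_B$, each side may take one terminal, in either order. For $s_At_B$ and $s_Bt_A$, either side may take both terminals. The pairs for which both divisions work have total weight $Ne_1e_2$ and $No_1o_2$, respectively. This gives $N$, $P$, $Q$ and
\[
PQ+\delta=(P_1Q_1+\delta_1)+(P_2Q_2+\delta_2)+P_1Q_2+P_2Q_1-2e_1e_2-2o_1o_2 .
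\]
If $\pi$ accepts $s_A$ and $t_A$, then in both cases the terminal is taken by the side with nonzero balance. This gives $e$. Finally, $\pi$ accepts $\emptyset$ and $s_At_B$ if and only if both $\pi_j$ accept $\emptyset$ and at least one accepts $s_At_B$. This gives $o$.

(b) By Lemma \ref{lem:cut},
\[
F_H=N_1N_2\bigl((z_s+P_1)(z_t+Q_2)Z+\delta_1(z_t+Q_2)+\delta_2(z_s+P_1)\bigr),
\]
which gives $N$, $P$, $Q$ and $\delta$. Suppose that $\pi$ accepts $s_A$ and $t_A$. By parity, $\pi$ uses $v$, and $v$ is matched on different sides in the two matchings. Comparing balances leaves two cases:
\begin{itemize}
\item $v\in A$, the pair $\pi_1$ accepts $s_A$ and $v_A$, and $\pi_2$ accepts $v_A$ and $t_A$;
\item $v\in B$, the pair $\pi_1$ accepts $s_Av_B$ and $\emptyset$, and $\pi_2$ accepts $\emptyset$ and $v_Bt_A$.
\end{itemize}
Conversely, these conditions suffice. Hence $Ne=N_1N_2(e_1e_2+o_1o_2)$. In the same way, $\pi$ accepts $\emptyset$ and $s_At_B$ exactly in the following cases:
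\begin{itemize}
\item $v\in A$, the pair $\pi_1$ accepts $v_A$ and $s_A$, and $\pi_2$ accepts $\emptyset$ and $v_At_B$;
\item $v\in B$, the pair $\pi_1$ accepts $\emptyset$ and $s_Av_B$, and $\pi_2$ accepts $v_B$ and $t_B$.
\end{itemize}
Hence $No=N_1N_2(e_1o_2+o_1e_2)$.
\end{proof}

The idea of the next proof is to write $\delta$ as a sum of squares that includes $o^2$ and $-e^2$, while controlling imaginary parts. Put $\ii=\sqrt{-1}$. For complex vectors, $u\cdot u'=\sum_j u_ju'_j$ denotes the bilinear product, and $\|\cdot\|$ is the Euclidean norm on real vectors. For $y,Z\in\CC$ with $\re Z>0$, direct expansion gives
\begin{equation}\label{eq:scalar}
\re\frac{y^2}{Z}+\frac{(\im y)^2}{\re Z}=\frac{|Z|^2}{\re Z}\Bigl(\re\frac yZ\Bigr)^2\ge0 .
\end{equation}

\begin{proposition}\label{prop:sp}
Let $G$ be an edge or a $2$-connected graph. If $G$ has no $K_4$ minor and contains no odd theta, then $F_G$ is stable.
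\end{proposition}

\begin{proof}
By Duffin's theorem \cite{Du}, $G$ is built from its edges by series and parallel compositions. Merge consecutive parallel compositions, and call the resulting two-terminal subgraphs \emph{pieces}. A piece is then an edge, a series composition of two pieces, or a parallel composition of series compositions and at most one edge.

For a piece $H$ with terminals $s,t$, let $H^c$ be the graph formed by $s$, $t$ and the edges outside $H$. It meets $H$ only in $s$ and $t$. A parallel piece is either $G$ or a factor of a series composition, so for such a piece $H^c$ does not contain the edge $st$. Put $\tilde e=e$ if $H^c$ has an even $s$--$t$ path, and $\tilde e=0$ otherwise. Define $\tilde o$ in the same way, using odd paths. Fix values of all the variables with positive real part.

\medskip
\noindent\textbf{Claim.} For every piece we have $N\ne0$, $\re P\ge0$ and $\re Q\ge0$, and there is a complex vector $w=(\tilde o,\ii\tilde e,r)$, with $r$ of some finite length, such that
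\begin{equation}\label{eq:cert}
w\cdot w=\delta,\qquad \|\im w\|^2\le\re P\,\re Q .
\end{equation}
\medskip

We argue by induction. It suffices to find a vector $w$ satisfying \eqref{eq:cert} whose first entry is $o$ if $H^c$ has an odd $s$--$t$ path, and whose second entry is $\ii e$ if $H^c$ has an even one. Indeed, an entry that is not prescribed can be moved into $r$ and replaced by zero. For an edge, take $w=(1,0,1)$. In the other cases let $w_j=(\tilde o_j,\ii\tilde e_j,r_j)$ be the vectors of the factors.

\medskip
\noindent\emph{Series composition.} We have $\re Z>\re Q_1+\re P_2\ge0$, so $N\ne0$. For $u=(a,r)$ and $u'=(b,r')$, where $a$ and $b$ have two entries, define
\[
\mu(u,u')=\bigl(-a_1b_2-a_2b_1,\ a_1b_1-a_2b_2,\ a\otimes r',\ r\otimes b,\ r\otimes r'\bigr).
\]
This bilinear map has real coefficients and satisfies
\begin{equation}\label{eq:norm}
\mu(u,u')\cdot\mu(u,u')=(u\cdot u)(u'\cdot u').
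\end{equation}
Put $w=\ii\,\mu(w_1,w_2)/Z$. Then $w\cdot w=-\delta_1\delta_2/Z^2=\delta$, and the first two entries of $w$ are
\[
(\tilde o_1\tilde e_2+\tilde e_1\tilde o_2)/Z\qquad\text{and}\qquad \ii(\tilde o_1\tilde o_2+\tilde e_1\tilde e_2)/Z .
\]
Suppose that $H^c$ has an odd $s$--$t$ path. If $o_1e_2\ne0$, then $H_1$ has an odd path and $H_2$ has an even path between its terminals. Concatenating them with the path in $H^c$ gives an odd path in $H_1^c$ and an even path in $H_2^c$. So $\tilde o_1\tilde e_2=o_1e_2$, and this equality is trivial if $o_1e_2=0$. Likewise $\tilde e_1\tilde o_2=e_1o_2$, so the first entry is $o$. The same argument shows that the second entry is $\ii e$ if $H^c$ has an even $s$--$t$ path.

It remains to prove the inequalities. Let $\xi$ be a real unit vector, and put
\[
\Phi(u,u')=u\cdot u+u'\cdot u'+2\,\xi\cdot\mu(u,u').
\]
By \eqref{eq:norm}, real vectors satisfy $0\le\Phi(u,u')\le(\|u\|+\|u'\|)^2$. So $\Phi$ is a sum of squares of real linear forms, and \eqref{eq:scalar} gives
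\[
\re\bigl(\Phi(y)/Z\bigr)\ge-\Phi(\im y)/\re Z
\]
for every complex vector $y$. Take $y=(\alpha w_1,\beta w_2)$ with $\alpha,\beta\in\RR$. By induction and the Cauchy--Schwarz inequality,
\[
\Phi(\im y)\le\bigl(|\alpha|\,\|\im w_1\|+|\beta|\,\|\im w_2\|\bigr)^2
\le(\alpha^2\re P_1+\beta^2\re Q_2)(\re Q_1+\re P_2).
\]
On the other hand,
\[
\re\bigl(\Phi(y)/Z\bigr)=\alpha^2\re(\delta_1/Z)+\beta^2\re(\delta_2/Z)+2\alpha\beta\,\xi\cdot\im w .
\]
Combining the last three displays gives
\[
\alpha^2\re P+\beta^2\re Q+2\alpha\beta\,\xi\cdot\im w\ge0
\]
for all $\alpha$, $\beta$ and $\xi$. Hence $\re P\ge0$, $\re Q\ge0$ and $\|\im w\|^2\le\re P\,\re Q$.

\medskip
\noindent\emph{Parallel composition.} Let $H_1,\dots,H_k$ be the factors other than the edge $st$. The assertions about $N$, $P$ and $Q$ are immediate. An odd $s$--$t$ path in any of $H_1,\dots,H_k,H^c$ has length at least three. Since $G$ contains no odd theta, at most two of these graphs have such a path. We may therefore number the factors so that $o_j=0$ for $j\ge3$, and so that also $o_2=0$ if $H^c$ has an odd $s$--$t$ path. If $k=1$, put $o_2=\tilde o_2=0$.

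Each factor lies in $H_j^c$ for every other factor $H_j$. Hence $\tilde e_j\tilde e_l=e_je_l$ for $j\ne l$, and $\tilde o_1\tilde o_2=o_1o_2$. If the edge $st$ is a factor, then $\tilde o_j=o_j$ for all $j$.

If $st$ is not a factor, Lemma \ref{lem:rules}(a) gives
\[
\delta=\sum_j\delta_j-2\sum_{j<l}e_je_l-2o_1o_2,\qquad o=o_1+o_2-o_1o_2,
\]
and we put
\[
w=\Bigl(\tilde o_1-\tilde o_2,\ \ii\sum_j\tilde e_j,\ r_1,\dots,r_k\Bigr).
\]
If $st$ is a factor, it gives
\[
\delta=2+\sum_j\delta_j-2\sum_{j<l}e_je_l-2o_1-2o_2,\qquad o=1,
\]
and we put
\[
w=\Bigl(1-\tilde o_2,\ \ii\sum_j\tilde e_j,\ 1-\tilde o_1,\ r_1,\dots,r_k\Bigr).
\]
Since $\delta_j=\tilde o_j^{\,2}-\tilde e_j^{\,2}+r_j\cdot r_j$, we have $w\cdot w=\delta$ in both cases. If $H^c$ has an odd $s$--$t$ path, then $\tilde o_1=o_1$ and $o_2=0$, so the first entry is $o$. If it has an even one, then $\tilde e_j=e_j$ for all $j$, so the second entry is $\ii e$. Finally, $\im w$ is a sum of $k$ vectors whose norms are $\|\im w_1\|,\dots,\|\im w_k\|$. Therefore
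\[
\|\im w\|\le\sum_j\sqrt{\re P_j\,\re Q_j}\le\sqrt{\re P\,\re Q}.
\]
This proves the claim.

\medskip
Apply the claim to $G$ itself and put $Z=z_t+Q$. By \eqref{eq:scalar} and \eqref{eq:cert},
\[
\re(P+\delta/Z)\ge\re P-\|\im w\|^2/\re Z\ge0 .
\]
Hence $F_G=NZ(z_s+P+\delta/Z)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
The polynomial $F_G$ is multiplicative over components, and it is $z_v$ for an isolated vertex. By Lemma \ref{lem:cut} we may assume that $G$ is an edge or is $2$-connected. Case (i) is Proposition \ref{prop:sp}.

In case (ii), $F_{K_n}$ is symmetric and multiaffine, and
\[
F_{K_n}(z,\dots,z)=\sum_k\binom n{2k}\binom{2k}kz^{n-2k}=(z^2-4)^{n/2}L_n\!\left(\frac z{\sqrt{z^2-4}}\right),
\]
where $L_n$ is the Legendre polynomial. The zeros of $L_n$ lie in $(-1,1)$, so all zeros of this polynomial lie on the imaginary axis. The Grace--Walsh--Szeg\H{o} theorem shows that $F_{K_n}$ is stable.

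In case (iii), let $Y$ be the side with degrees at most two. An elementary subgraph has sides of equal size, so it has no more edges than vertices. It is therefore an edge or a cycle. By Lemma \ref{lem:expand}, $F_G$ is a sum over disjoint unions of edges and cycles, with weight $2$ for each edge and $-2$ for each cycle.

Choose a real skew-symmetric matrix $T$ with entries $\pm1$ on the edges and $0$ elsewhere, such that the two nonzero entries in the row of each vertex of degree two in $Y$ have opposite signs. The permutation expansion of $D=\det(\operatorname{diag}(z_v)+T)$ is the same sum, with weight $1$ for each edge and $-2$ for each cycle. Hence
\[
F_G=\prod_{uv\in E(G)}(1+\partial_u\partial_v)\,D .
\]
The polynomial $D$ is stable, because the Hermitian part of the matrix is $\operatorname{diag}(\re z_v)$. Each $1+z_uz_v$ is stable too, so $F_G$ is stable by the Lieb--Sokal lemma.

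For the last sentence of the theorem, note that an odd theta is a subdivision of $K_{2,3}$. So outerplanar graphs satisfy (i). A $2$-connected graph with no $K_{2,3}$ minor is outerplanar or is $K_4$. A graph with every edge subdivided once satisfies (iii).
\end{proof}

\section{Failure of real-rootedness}

In this section all variables are set equal to $z$, and $x=z^{-2}$. We prove the three parts of Theorem \ref{thm:nonreal} in order.

\begin{example}\label{ex:theta}
Put $p=1/(z^2+2)=x/(1+2x)$. By Lemma \ref{lem:rules}(b), a path of length three has
\[
N=z^2+2,\qquad P=Q=2zp,\qquad \delta=8p^2,\qquad e=0,\qquad o=p .
\]
When $e=0$, parallel composition adds the values of $\delta-2o$ and multiplies the values of $1-o$. Hence
\begin{equation}\label{eq:theta}
\gamma_{\Theta_m}(x)=(1+2x)^m\bigl((1+2mp)^2+2xD_m\bigr),\qquad D_m=1-(1-p)^m-mp+4mp^2 .
\end{equation}
In particular,
\[
\gamma_{\Theta_4}(x)=1+24x+184x^2+500x^3+488x^4+94x^5,
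\]
and
\[
(1-2p)^5\gamma_{\Theta_4}(x)=1+14p+32p^2-108p^3+8p^4-2p^5 .
\]
The squares of the roots of the last polynomial sum to $4^2-2\cdot54<0$. So $\gamma_{\Theta_4}$ is not real-rooted, which proves part (1).
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:nonreal}(2)]
Condition (i) of Theorem \ref{thm:real} is preserved by taking subgraphs and attaching leaves. This gives one implication. For the other, take an odd theta with ends $s$ and $t$. On each of its three paths, attach one leaf to every inner vertex except the two closest to $s$. Call the resulting two-terminal graphs $H_1,H_2,H_3$, and let $N,P,Q,\delta$ refer to their parallel composition. Put $z_0=\ii\sqrt2$.

By Lemma \ref{lem:cut}, attaching a leaf at $v$ replaces $z_v$ by $z_v+2/z$ and multiplies the polynomial by $z$. So, up to a power of $z$, each $N_j$ equals $U_r$ for some even $r\ge2$, where
\[
U_1=z,\qquad U_2=z^2+2,\qquad U_r=(z+2/z)U_{r-1}+2U_{r-2}\quad(r\ge3).
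\]
At $z_0$ the function $z+2/z$ vanishes and has derivative $2$. By induction, $U_r(z_0)$ is a positive multiple of $z_0$ for odd $r$. For even $r$, we get that $U_r(z_0)=0$ and that $U_r'(z_0)$ is a positive multiple of $z_0$. Thus each $N_j$ has a simple zero at $z_0$.

It follows that $N=N_1N_2N_3$ vanishes at $z_0$ to order exactly three. Since the $N_jP_j$ and $N_jQ_j$ are polynomials, $N(P+Q)$ vanishes there to order at least two. Moreover, Lemma \ref{lem:rules}(a) gives
\[
PQ+\delta=\sum_j(P_jQ_j+\delta_j)+\sum_{j\ne l}P_jQ_l-2\sum_{j<l}(e_je_l+o_jo_l)+2o_1o_2o_3 .
\]
After multiplication by $N$, every term but the last is a polynomial divisible by some $N_j$. An inner pair of $H_j$ that accepts both $\emptyset$ and $s_At_B$ must use the whole path alternately and no leaf. So $N_jo_j$ is a power of $z$, and $N(PQ+\delta)$ does not vanish at $z_0$.

Now attach $L$ leaves to each of $s$ and $t$, and call the graph $H$. With $\lambda=z+2L/z$,
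\[
z^{-2L}F_H=\lambda^2N+\lambda N(P+Q)+N(PQ+\delta).
\]
Substitute $z=z_0+L^{-2/3}\zeta$. As $L\to\infty$, the right side tends locally uniformly to $a\zeta^3+b$, where $a,b\ne0$. This cubic has a zero off the imaginary axis. By Hurwitz's theorem, for large $L$ the polynomial $F_H(z,\dots,z)$ has a zero with $\re z\neq0$. Then $z^{-2}$ is a zero of $\gamma_H$ outside $(-\infty,0]$. It is not real, because $\gamma_H$ is positive on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonreal}(3)]
Take three vertices $1,2,3$, and give each two of them $m$ common neighbors of degree two. Add a vertex $y$ adjacent to $1,2,3$, and attach $3m$ leaves to $y$. Call this bipartite graph $G_m$. Every edge that lies on a cycle meets $\{1,2,3\}$, whereas an odd theta has four disjoint edges. So $G_m$ contains no odd theta.

The elementary subgraphs with at least four vertices are the $4$-cycles, the $6$-cycles, and the $6$-cycles through $y$ together with their chord. In Theorem \ref{thm:formula} the last kind cancels the $6$-cycles through $y$. There remain $3\binom m2$ four-cycles avoiding $y$, $3m$ four-cycles through $y$, and $m^3$ six-cycles avoiding $y$. Separating the terms that use an edge from $y$ to $\{1,2,3\}$, we obtain
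\begin{align*}
\gamma_{G_m}(x)={}&(1+6mx)\bigl(1+12mx+(45m^2-9m)x^2+(50m^3-36m^2)x^3\bigr)\\
&+6x+42mx^2+(66m^2-18m)x^3 .
\end{align*}
Therefore
\[
\gamma_{G_m}(u/m)=(1+6u)(1+2u)(1+5u)^2+\frac{\rho(u)}m-\frac{18u^3}{m^2},
\]
where $\rho(u)=6u+42u^2+66u^3-(1+6u)(9u^2+36u^3)$. For real $u$ near $-1/5$ the first term is nonpositive, and $\rho(-1/5)=-21/625$. So for large $m$ the polynomial is negative on a fixed real neighborhood of $-1/5$. By Hurwitz's theorem it has two zeros tending to $-1/5$, and these are not real.
\end{proof}

\section{Log-concavity for bipartite graphs}

We use the following facts about the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}. The basis generating polynomial of a matroid is Lorentzian. The Lorentzian property is preserved by products, by partial derivatives, by taking the multiaffine part, and by nonnegative linear substitutions. A form $\sum_ka_ks^{d-k}t^k$ is Lorentzian if and only if $\sum_ka_kx^k$ is ultra log-concave of order $d$. The matroid below is the one used for the one-sided polynomial in \cite{RU,Th}; we apply these operations to the square of its basis generating polynomial.

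\begin{proof}[Proof of Theorem \ref{thm:ulc}]
Consider the transversal matroid on $X\cup Y$ presented by the closed neighborhoods of the vertices in $X$. Its bases are the sets $(X\setminus S)\cup T$, where $S\subseteq X$, $T\subseteq Y$ and $(S,T)$ is matchable. Let $f$ be its basis generating polynomial, and let $f^*$ be the multiaffine part of $\bigl(\prod_{v\in X}\partial_v\bigr)f^2$. Then $f^*$ is Lorentzian.

The terms of $f^2$ are indexed by two such pairs $(S_1,T_1)$ and $(S_2,T_2)$. A term survives in $f^*$ exactly when $S_1\cap S_2=T_1\cap T_2=\emptyset$, and it then becomes
\[
\prod_{v\in X\setminus(S_1\cup S_2)}2z_v\prod_{v\in T_1\cup T_2}z_v .
\]
Setting $(A,B)=(S_1\cup T_2,\,T_1\cup S_2)$ gives a bijection from the surviving terms to $\Mc(G)$. Put $z_v=s/2$ for $v\in X$ and $z_v=t$ for $v\in Y$. By Theorem \ref{thm:formula}, $f^*$ becomes $s^{|X|}\gamma_G(t/s)$. Hence $\gamma_G$ is ultra log-concave of order $|X|$, and so of order $\lfloor n/2\rfloor$. By a theorem of Br\"and\'en, Ferroni and Jochemko \cite[Theorem 3.3]{BFJ}, a palindromic polynomial of degree $n$ whose $\gamma$-polynomial has this property is ultra log-concave of order $n$.
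\end{proof}

\section{The Nevo--Petersen conjecture for $h^*(\Ac_{\widehat G},x)$}

For a simplicial complex $\Delta$, let $f_k(\Delta)$ be the number of faces with $k$ elements. Its \emph{$f$-polynomial} is $\sum_kf_k(\Delta)x^k$. The complex is \emph{$r$-colorable} if its $1$-skeleton is, and \emph{balanced} if it is $(\dim\Delta+1)$-colorable. It is \emph{flag} if every clique of its $1$-skeleton is a face.

Call a finite set of positive integers \emph{$r$-permissible} if its elements are distinct modulo $r$. If $\dim\Delta<r$, the \emph{$r$-compression} of $\Delta$ is the family consisting, for each $k$, of the first $f_k(\Delta)$ $r$-permissible $k$-sets in reverse lexicographic order. The theorem of Frankl, F\"uredi and Kalai \cite{FFK} (see also \cite[Section 3]{Fr}) states that the $r$-compression of an $r$-colorable complex is a simplicial complex.

Frohmader \cite{Fr} proved that every flag complex has the $f$-polynomial of a balanced complex. The complex that we need is not flag in general, so we adapt his argument, replacing one link by an induced subcomplex.

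\begin{lemma}\label{lem:Fr}
If the $1$-skeleton of $\Delta$ has no clique with $r+1$ vertices, then the $r$-compression of $\Delta$ is a simplicial complex. In particular, $\Delta$ has the $f$-polynomial of an $r$-colorable complex.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. Fix $k\ge1$ with $f_{k+1}(\Delta)>0$. It suffices to construct an $r$-colorable complex with the same $f_k$ and $f_{k+1}$ as $\Delta$. Indeed, the Frankl--F\"uredi--Kalai theorem then shows that the $r$-compression of $\Delta$ contains all $k$-subsets of its $(k+1)$-sets.

Choose a vertex $v_0$ lying in the largest number of faces with $k+1$ elements. Let $W$ be its set of neighbors, let $\Delta_W$ be the subcomplex induced on $W$, and let $v_0,\dots,v_q$ be the vertices outside $W$. Let $\Lambda_j$ be the link of $v_j$ in the subcomplex induced on $W\cup\{v_0,\dots,v_j\}$. Then
\begin{equation}\label{eq:links}
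f_l(\Delta)=f_l(\Delta_W)+\sum_{j=0}^qf_{l-1}(\Lambda_j)\qquad(l\ge1),
\end{equation}
and the choice of $v_0$ gives $f_k(\Lambda_j)\le f_k(\Delta_W)$ for all $j$.

The $1$-skeletons of $\Delta_W$ and $\Lambda_j$ have no clique with $r$ vertices. By induction their $(r-1)$-compressions are complexes. Let $\Sigma$ be that of $\Delta_W$, and let $\Sigma_j$ consist of the faces with at most $k$ elements in that of $\Lambda_j$. Every $k$-element face of $\Sigma_j$ lies in $\Sigma$. Take the union of $\Sigma$ and of cones over the $\Sigma_j$ with distinct new apexes. It is $r$-colorable, since the apexes can share one new color. By \eqref{eq:links} it has the required $f_k$ and $f_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NP}]
We may assume that $G$ has an edge. Replace each edge by two opposite arcs, and give the arcs distinct powers of $2$ as weights. For each matchable pair $(A,B)$, choose the lightest set of arcs that matches $A$ to $B$. A subset of a chosen set is again chosen, since otherwise it could be replaced by a lighter set with the same tails and heads. So the chosen sets form a simplicial complex $\Delta$, whose $f$-polynomial is $\gamma_G$ by Theorem \ref{thm:formula}.

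Let $r$ be the maximum size of a matching of $G$, so that $\dim\Delta=r-1$. A clique in the $1$-skeleton of $\Delta$ consists of pairwise disjoint edges of $G$, so it has at most $r$ elements. By Lemma \ref{lem:Fr}, $\gamma_G$ is the $f$-polynomial of an $r$-colorable complex of dimension $r-1$. This proves the first assertion.

If $f$ is the $f$-polynomial of a flag complex, then $1/f(-x)$ has nonnegative Taylor coefficients \cite{CF}. By Pringsheim's theorem, a nonconstant such $f$ has a negative real zero among its zeros of least modulus, as observed in \cite{FS}. We show that this fails for $\gamma_{\Theta_m}$. Put $x=-y/m$ in \eqref{eq:theta}. As $m\to\infty$, we have locally uniformly
\[
D_m\to1+y-\exp(y),\qquad \gamma_{\Theta_m}(-y/m)\to(1-2y)^2\exp(-2y).
\]
Let $m$ be large. For $0\le y\le1/4$, the second limit shows that $\gamma_{\Theta_m}(x)>0$. For $1/4\le y\le1$, the first limit shows that $xD_m>0$, so $\gamma_{\Theta_m}(x)>0$ by \eqref{eq:theta}. Thus $\gamma_{\Theta_m}$ has no zero in $[-1/m,0]$. But by Hurwitz's theorem it has a zero with $y$ close to $1/2$, and this zero has modulus less than $1/m$.
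\end{proof}

In \cite[Section 6]{OT3}, a flag unimodular triangulation of $\partial\Ac_{\widehat G}$ is constructed for a class of bipartite graphs. For that whole class the stronger, flag version of the conclusion does hold.

\begin{proposition}
Let $G$ be a bipartite graph in which every cycle of length at least six has a chord. Then $\gamma_G(x)$ is the $f$-polynomial of a flag complex.
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be the sides of $G$. By \cite{OH}, the toric ideal of the edge ring of $G$ has a quadratic Gr\"obner basis. Call a matching \emph{standard} if the product of its edge variables is a standard monomial. Each matchable pair $(S,T)$ with $S\subseteq X$ and $T\subseteq Y$ is realized by exactly one standard matching. A matching is standard if and only if every two of its edges form a standard matching.

Consider the oriented matchings in which the arcs from $X$ to $Y$ form a standard matching, and so do the arcs from $Y$ to $X$. They form a flag complex with exactly one face for each element of $\Mc(G)$. Theorem \ref{thm:formula} completes the proof.
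\end{proof}

\end{document}
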